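\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\ap}{\mathrel{\#}}
\newcommand{\ovl}{\overline}
\newcommand{\ca}{\mathcal}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\title[The classifying toposes of affine and projective planes]
{A short route to the classifying toposes of affine and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kryftis axiomatized affine and projective geometry over local rings in coherent
logic, and identified the two classifying toposes with toposes of group actions
in the Zariski topos. We give a short, self-contained proof of this theorem.

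We obtain the coordinate ring of an affine plane constructively from four
configurations, the first of which already gives the whole additive group.
We coordinatize a projective plane by gluing three affine charts. One descent
argument then identifies both classifying toposes. We also correct two side
conditions in the projective Pappus axiom.
\end{abstract}

\maketitle

\section{Introduction}

A plane in which the theorems of Desargues and Pappus hold carries its own
arithmetic. There are two classical ways to extract it. Hilbert \cite{Hilbert}
adds and multiplies the points of a line by drawing parallels. Artin
\cite{Artin} first builds the group of translations and then finds the scalars
among its endomorphisms.

In constructive mathematics one cannot in general decide whether two points
coincide. It is natural to take apartness as primitive and to let coordinates
range over a local ring. Kryftis \cite{Kryftis} gave coherent theories of affine
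and projective planes of this kind. His main theorem describes their classifying
toposes:
\[
\mathbf{Aff}\simeq\ca Z[G],\qquad \mathbf{Proj}\simeq\ca Z[H].
\]
Here $\ca Z$ is the Zariski topos, $G$ and $H$ are the affine and projective
groups of the plane over the generic local ring, and the brackets denote the
topos of objects with a left action. Our purpose is to give a simpler proof.

Earlier constructive treatments of planes include \cite{Heyting}, \cite{Kock}
and \cite{Mandelkern}. In classical logic, planes over local rings have been
studied since Klingenberg \cite{Klingenberg}; see \cite{Bacon} and the survey
\cite{Keppens}. Configuration conditions for commutative local coordinates are
given in \cite{MN} and \cite{Nolte}, where the case in which $2$ is not
invertible is treated separately. We use none of these results. For the theorem
on classifying toposes, we know of no proof other than that of \cite{Kryftis}.

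That proof follows Artin. Its main difficulty is that a plane need not contain
three parallel lines which are pairwise apart: the plane over $\mathbb Z/4$ does
not. The translations and dilatations therefore rest on a chain of auxiliary
Desargues theorems \cite[\S\S3.10, 4.1, 4.2, 4.7]{Kryftis}. Further
configurations extend morphisms from affine to projective planes
\cite[\S3.7]{Kryftis}. Finally, the ring is shown to be independent of choices
and stable under inverse images, and the two composites in each equivalence are
computed \cite[\S4.5, Chapters 5, 8, 9]{Kryftis}. The proof below avoids all
these steps.

The paper has two parts, of which the first is geometric. In Sections
\ref{secproj} and \ref{secaff} we state the theories, check that planes over
local rings are models, and pass from a projective plane to its affine parts.
The determinant method and the substitutions used there are those of
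\cite{Kryftis}, in condensed form. The axioms are also his, except that the
projective Pappus axiom is false in coordinate planes as printed and has to be
corrected. Remark \ref{rmkpappus} gives the details.

Section \ref{secring} contains the main simplification. Hilbert proves that
addition is commutative by applying Desargues' theorem to rectangles with a
common corner \cite[\S\S24--25]{Hilbert}. We observe that this argument needs
only two apart lines in each direction, and that it can be run at every point of
the plane. It then yields Thomsen's closure condition, which is known in web
geometry to imply associativity as well \cite{Thomsen}. So the points form an
abelian group before any translation has been constructed. Each remaining ring
law need only be checked on elements apart from $0$, because these generate the
group. As in \cite[\S15]{Hilbert}, Pappus' axiom gives both commutativity and
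associativity of multiplication.

In Section \ref{secglue} we cover a projective plane by three affine charts. A
single functional equation shows that their coordinates agree.

The second part is topos-theoretic. In Section \ref{sectors} we apply the
standard correspondence between twisted forms and torsors
\cite[Chapter III]{Giraud}. In Section \ref{secclass} we deduce both
equivalences from Diaconescu's theorem, which is also the tool used in
\cite{Kryftis}. Only isomorphisms of planes are needed.

Rings are commutative with $1$. A ring is \emph{local} if $0$ is not a unit and,
whenever $x+y$ is a unit, so is $x$ or $y$. In a local ring $x$ or $x-1$ is a
unit, so the units generate the additive group. Part 1 uses neither excluded
middle nor choice, and is valid in the internal logic of any topos.

\part{Constructive geometry}

\section{Projective planes}\label{secproj}

We begin with the axioms shared by the two theories. We then define projective
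planes and verify that each local ring gives one.

\subsection{Points, lines and apartness}
There are two sorts, points and lines, each with a relation $\#$ (``apart'').
Between points and lines there are relations $\in$ (``on'') and $\notin$
(``outside''). The latter is primitive, and is not the negation of the former.
The shared axioms are the following.
\begin{itemize}
\item[(I1)] Both relations $\#$ are irreflexive and symmetric, and $a\ap b$
implies $a\ap c$ or $b\ap c$.
\item[(I2)] No point is both on and outside a line. If $A\notin k$, then for all
$B$ and $l$ we have ($A\ap B$ or $B\notin k$) and ($k\ap l$ or $A\notin l$).
\item[(I3)] Points $A\ap B$ lie on exactly one line $\ovl{AB}$. Lines $k\ap l$
have at most one common point.
\item[(I4)] If $A\ap B$ and $k\ap l$, then one of $A,B$ is outside one of $k,l$.
\item[(I5)] There is a line. Every line has two apart points on it and a point
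outside it.
\end{itemize}
Two lines \emph{cross} if they are apart and have a common point.

\begin{lem}\label{lembasic}
These axioms imply the following.
\begin{itemize}
\item[(a)] If $A\notin l$, then $A$ is apart from every point of $l$, and every
line through $A$ is apart from $l$.
\item[(b)] If $k,l$ cross at $P$ and $A\in k$, then $A\ap P$ iff $A\notin l$.
\item[(c)] $k\ap l$ iff some point of $k$ is outside $l$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from (I2), and gives the backward implications in (b) and
(c). For the forward ones, apply (I4) to $A,P$ and to two apart points of $k$,
respectively.
\end{proof}

We often use this lemma without comment. Points $A,B,C$ are \emph{non-collinear}
if $B\ap C$ and $A\notin\ovl{BC}$. By (a) and (b), this is symmetric in $A,B,C$.

\subsection{The theory of projective planes}
Write $\delta(k,l,A,B)$ if there are a point $X$ on $k$ and $l$, and a line $r$
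through $A$, $B$ and $X$. We call $(X,r)$ a \emph{witness}. The quadruple
$(k,l,A,B)$ is \emph{proper} if $k\ap l$ or $A\ap B$, and moreover one of $A,B$
is outside one of $k,l$. Both notions are self-dual, that is, unchanged when
points and lines are interchanged.

\begin{defn}\label{defproj}
A \emph{projective plane} satisfies (I1)--(I5), the axiom that each line has
three pairwise apart points, the duals of all these, and the next two axioms.

\emph{Desargues' axiom.} Suppose that
\[
\delta(k,l,A,B),\quad\delta(l,m,B,C),\quad\delta(m,n,C,D),\quad
\delta(n,k,D,A),\quad\delta(k,m,B,D).
\]
Suppose that $B$ is outside one of $k,l,m$, that $D$ is outside one of $m,n,k$,
that one of $D,A,B$ is outside $k$, and that one of $B,C,D$ is outside $m$. If
$(l,n,A,C)$ is proper, then $\delta(l,n,A,C)$.

\emph{Pappus' axiom.} Let $k_A,k_B,k_C,k_D,k_E,k_F$ be lines through the pairs
of points $AB$, $BC$, $CD$, $DE$, $EF$, $FA$ respectively, such that
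$\delta(k_C,k_F,B,E)$ and $\delta(k_B,k_E,A,D)$. Suppose that
\begin{equation}\label{eqside}
(A\ap B\text{ and }D\ap E)\quad\text{or}\quad
(k_B\ap k_C\text{ and }k_E\ap k_F).
\end{equation}
If $(k_A,k_D,F,C)$ is proper, then $\delta(k_A,k_D,F,C)$.
\end{defn}

\subsection{The projective plane over a local ring}
Let $R$ be a local ring. A vector of $R^3$ is \emph{unimodular} if some
coordinate is a unit, or equivalently if its coordinates generate the unit
ideal. The points of $\mathbb P(R)$ are the unimodular vectors up to unit
multiples, and so are the lines. We write $a,b,\dots$ for representatives of
$A,B,\dots$, and $[k,A]$ for the scalar product of representatives of $k$ and
$A$. Put $A\in k$ if $[k,A]=0$, and $A\notin k$ if $[k,A]$ is a unit. Put
$A\ap B$ if $a\times b$ is unimodular, and likewise for lines.

This structure is self-dual. The group $H(R)=\mathrm{GL}_3(R)/R^\times$ acts on
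it by automorphisms, acting on lines by the inverse transpose. Let $e_0,e_1,e_2$
be the standard basis. A unimodular vector, or a pair with unimodular cross
product, extends to a basis by adding some of the $e_i$. Hence $H(R)$ is
transitive on points, on lines, and on pairs of apart points.

\begin{prop}\label{propsound}
$\mathbb P(R)$ is a projective plane.
\end{prop}

\begin{proof}
\emph{Incidence axioms.} By duality we need only treat one of each dual pair.
Since $0$ is not a unit, $\#$ is irreflexive and $\in$ excludes $\notin$. Note
that $A\ap e_0$ iff $a_1$ or $a_2$ is a unit. The coordinates of $a\times b$ lie
in the ideal $(a_1,a_2,b_1,b_2)$, and $[k,A]$ lies in $([k,e_0],a_1,a_2)$.
Moving the extra point to $e_0$, we obtain (I1) and (I2). For (I3) and (I4) take
$A=e_0$ and $B=e_1$. The only line through both is $x_2=0$, and the cross
product of $k$ and $l$ has its coordinates in $([k,A],[k,B],[l,A],[l,B])$.
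Finally, the line $x_2=0$ contains the pairwise apart points $e_0,e_1,e_0+e_1$
and has $e_2$ outside it.

\emph{The relation $\delta$.} We claim that $\delta(k,l,A,B)$ implies
\begin{equation}\label{eqdelta}
[k,A][l,B]=[k,B][l,A],
\end{equation}
and that the converse holds for proper quadruples. A witness can be moved to the
point $e_0$ and the line $x_2=0$. Each bracket is then a product of middle
coordinates, which gives \eqref{eqdelta}. For the converse, by duality and
symmetry assume that $A\ap B$ and that $[k,A]$ or $[k,B]$ is a unit. Then the
point $[k,B]a-[k,A]b$ and the line $\ovl{AB}$ form a witness.

\emph{Desargues' axiom.} With indices modulo $4$, put
\begin{align*}
(p_1,p_2,p_3,p_4)&=([k,B],[m,B],[m,D],[k,D]),\\
(q_1,q_2,q_3,q_4)&=([l,A],[l,C],[n,C],[n,A]),\\
(s_1,s_2,s_3,s_4)&=([k,A],[l,B],[m,C],[n,D]).
\end{align*}
We know that $p_iq_i=s_is_{i+1}$, that $p_1p_3=p_2p_4$, and that one of
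$p_{i-1},p_i,s_i$ is a unit for each $i$. We must show that
$\Delta=q_1q_3-q_2q_4$ is zero. If all the $s_i$ are units then so are the
$p_i$. So some $p_i$ is a unit, and by cyclic symmetry we may take it to be
$p_1$. Now $p_1p_3\Delta=0$, and
\[
p_1p_2s_4\Delta=s_2q_3q_4(p_2p_4-p_1p_3)=0,\qquad
p_1p_4s_3\Delta=s_1q_2q_3(p_2p_4-p_1p_3)=0.
\]
The conditions for $i=3,4$ make one of $p_3$, $p_2s_4$, $p_4s_3$, $p_2p_4$,
$s_3s_4$ a unit. The last two are multiples of $p_3$, so $\Delta=0$ in each case.

\emph{Pappus' axiom.} The two cases of \eqref{eqside} are dual, so assume the
first. The cross product of two points of a line is a multiple of that line, and
a unit multiple if they are apart; this is clear for the line $x_2=0$. Writing
$|abc|$ for a determinant, we therefore get from \eqref{eqdelta}
\[
|cde|\,|fab|=|cdb|\,|fae|=|bcd|\,|efa|=|bca|\,|efd|.
\]
Thus $|abf|\,|dec|=|abc|\,|def|$. Up to a unit, this is \eqref{eqdelta} for
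$(k_A,k_D,F,C)$.
\end{proof}

\begin{rmk}\label{rmkpappus}
Pappus' axiom as printed in \cite[\S2.11]{Kryftis} differs from ours in two
places. Both changes are needed, and the version above is the one which the
argument of \cite[\S2.10]{Kryftis} establishes.

First, the printed axiom has $k_F\ap k_A$ in place of $k_E\ap k_F$, although
that case is described there as the dual of the other. This version fails in
every $\mathbb P(R)$. Take $A=B=F=e_0$, $D=E=e_1$ and $C=e_2$, and let $k_A$,
$k_B$, $k_C=k_D$, $k_E=k_F$ be the lines $x_1=x_2$, $x_1=0$, $x_0=0$, $x_2=0$.

Second, it omits the condition ``$k_A\ap k_D$ or $F\ap C$''. The hexagon with
$A=D=e_0$, $B=E=e_1$, $C=e_2$ and $F=(s,t,1)$ would then give a line through $C$
and $F$. Over $\mathbb Q[s,t]_{(s,t)}$ there is no such line.

We apply the axiom only in Proposition \ref{proppart}, to a hexagon which
satisfies both the printed and the corrected conditions. So the correction gives
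no help in constructing coordinates.
\end{rmk}

\section{Affine planes}\label{secaff}

We now state the affine theory and show that a projective plane with a chosen
line gives a model of it.

\subsection{The theory of affine planes}
The language has a further relation $\parallel$ on lines. A \emph{Desargues
figure} consists of lines $k,l,m$, lines $p\parallel p'$ and $q\parallel q'$,
and points
\begin{gather*}
A,A'\in k,\qquad B,B'\in l,\qquad C,C'\in m,\qquad\text{such that}\\
A,B\in p,\qquad A',B'\in p',\qquad B,C\in q,\qquad B',C'\in q'.
\end{gather*}

\begin{defn}\label{defaff}
An \emph{affine plane} satisfies (I1)--(I5) and the following axioms.
\begin{itemize}
\item[(A1)] $\parallel$ is an equivalence relation, and each line has exactly
one parallel through each point.
\item[(A2)] If $k\parallel l$ and $k\ap l$, then every point is outside $k$ or
outside $l$.
\item[(A3)] If $l$ crosses $m$ and $k\parallel l$, then $k$ crosses $m$.
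\end{itemize}

\emph{Desargues' small axiom.} In a Desargues figure, if
$k\parallel l\parallel m$, $p\ap l$, $q\ap l$, $A\ap C$ and $A'\ap C'$, then
$\ovl{AC}\parallel\ovl{A'C'}$.

\emph{Desargues' big axiom.} In a Desargues figure, let $k,l,m$ pass through a
point $P$, the \emph{centre}, which is outside $p$ and $q$. If $A,C$ lie on a
line $n$, then $A',C'$ lie on a parallel to $n$.

\emph{Pappus' axiom.} Let $k,l$ cross at $P$, and let $A,B,C\in k$ and
$A',B',C'\in l$ all be apart from $P$. If $\ovl{AB'}\parallel\ovl{BC'}$ and
$\ovl{A'B}\parallel\ovl{B'C}$, then $\ovl{AA'}\parallel\ovl{CC'}$.
\end{defn}

By (I3) and (I5), we may identify a line with its set of points.

\begin{lem}\label{lemiso}
Suppose that a bijection between the points of two projective planes, or of two
affine planes, induces a bijection on lines. If it preserves and reflects
apartness of points, and in the affine case parallelism, then it is an
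isomorphism.
\end{lem}

\begin{proof}
Through any point $A$ there is a line crossing a given line $l$. In a projective
plane, one of two apart lines through $A$ will do. In an affine plane, join a
point on $l$ to a point outside $l$ and take the parallel through $A$. By Lemma
\ref{lembasic}(a,b), it follows that $A\notin l$ iff $A$ is apart from every
point of $l$. So $\notin$ is preserved and reflected, and by Lemma
\ref{lembasic}(c) so is apartness of lines.
\end{proof}

\subsection{Affine parts of a projective plane}
Let $w$ be a line of a projective plane. The \emph{affine part} determined by
$w$ consists of the points outside $w$ and the lines apart from $w$. For such a
line $k$ put $k^\infty=k\cap w$, and define $k\parallel l$ to mean
$k^\infty=l^\infty$.

\begin{prop}\label{proppart}
An affine part is an affine plane. Two of its lines $k,l$ cross in it iff
$k^\infty\notin l$.
\end{prop}

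\begin{proof}
Either condition in the second statement implies $k\ap l$. For $P=k\cap l$,
Lemma \ref{lembasic}(b) gives
$P\notin w\Leftrightarrow P\ap k^\infty\Leftrightarrow k^\infty\notin l$, as
claimed. The last condition is also equivalent to $k^\infty\ap l^\infty$, which
proves (A3).

An affine point is apart from every point of $w$, and all lines through it are
affine. So (I1)--(I4) are inherited, (A1) follows from (I3), and (A2) follows
from (I4). For (I5), an affine line is obtained by joining a point outside $w$
to a point of $w$. Of three pairwise apart points on an affine line $k$, two are
apart from $k^\infty$ and hence affine. Join one of these, $A$, to a point of
$w$ apart from $k^\infty$. The resulting line crosses $k$, and it has an affine
point apart from $A$, which is then outside $k$.

We prove the two Desargues axioms together. For the small one put $P=l^\infty$
and $n=\ovl{AC}$; then $P\ap B$, so $P$ is outside $p$ and $q$ in this case too.
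Apply the projective axiom to the points $A',P,C',B'$ and the lines $p,n,q,w$,
in this order. Its five $\delta$-hypotheses have the witnesses
\[
(A,k),\quad(C,m),\quad(q^\infty,q'),\quad(p^\infty,p'),\quad(B,l).
\]
The other hypotheses hold because $P\notin p,q$, $A',B'\notin w$ and $n\ap w$.
We obtain a line through $A'$, $C'$ and $n^\infty$, as required.

For Pappus' axiom, apply the projective one to the points and lines
\[
\ovl{B'C}{}^{\,\infty},\ \ovl{BC'}{}^{\,\infty},\ C',\ A',\ A,\ C
\qquad\text{and}\qquad
w,\ \ovl{BC'},\ l,\ \ovl{AA'},\ k,\ \ovl{B'C}.
\]
The witnesses are $(B',\ovl{AB'})$ and $(B,\ovl{A'B})$. We have
$\ovl{BC'}\ap l$ and $k\ap\ovl{B'C}$, and $(w,\ovl{AA'},C,C')$ is proper. The
conclusion says that $\ovl{CC'}\parallel\ovl{AA'}$.
\end{proof}

In particular, the line $x_2=0$ of $\mathbb P(R)$ determines an affine plane
$\mathbb A(R)$. Its set of points is $R^2$, and $(x,y)\ap(x',y')$ iff $x-x'$ or
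$y-y'$ is a unit. Its lines are the sets $y=mx+b$ and $x=my+b$, and the
parallels to a line are its translates. The affine group
$G(R)=R^2\rtimes\mathrm{GL}_2(R)$ acts on it by automorphisms.

\section{Building the local ring of an affine plane}\label{secring}

In this section we fix an affine plane and a \emph{frame} in it, that is, a
non-collinear triple $(O,X,Y)$. Frames exist by (I5). We make the line
$\ovl{OX}$ into an abelian group and then into a local ring of coordinates.

\subsection{Addition}
Let a line $n$ cross a line $d$, and write $d_A$ for the parallel to $d$ through
$A$. For $A,B\in n$, Lemma \ref{lembasic}, (A2) and (A3) give
\begin{equation}\label{eqproj}
A\ap B\iff A\notin d_B\iff d_A\ap d_B .
\end{equation}
So projection parallel to $d$, between any two lines crossing $d$, is a
bijection which preserves and reflects apartness.

Call the parallels to $\ovl{OX}$, $\ovl{OY}$ and $\ovl{XY}$ \emph{horizontal},
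\emph{vertical} and \emph{oblique}. Lines of different kinds cross, by (A3). Let
$R$ be the set of points of $\ovl{OX}$, with $0=O$ and $1=X$, and identify
$\ovl{OY}$ with $R$ by oblique projection. Projecting vertically and
horizontally onto these two axes identifies the points of the plane with $R^2$.
By (I4) and \eqref{eqproj},
\begin{equation}\label{eqapart}
(x,y)\ap(x',y')\iff x\ap x'\text{ or }y\ap y'.
\end{equation}

Define $x+y$ to be the point where the oblique line through $(x,y)$ meets
$\ovl{OX}$. The oblique lines are then the level sets of the sum, and
$x+0=x=0+x$. In each variable the sum is a composite of parallel projections, so
it is a bijection which preserves and reflects apartness. Define a reflexive and
symmetric relation on points by
\[
(x,y)\equiv(x',y')\iff x+y'=x'+y .
\]
Thomsen's condition is the statement that this relation is transitive.

\begin{lem}\label{lemthomsen}
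$\equiv$ is an equivalence relation, and its classes are lines.
\end{lem}

\begin{proof}
Write $[P]$ for the set of points $S$ with $S\equiv P$. Let $P=(x,y)$ and
$Q=(x',y')$ satisfy $P\equiv Q$ and $x\ap x'$. We claim that $[P]=\ovl{PQ}$.
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (0,0) rectangle (4.4,2.8);
\draw (2,0)--(2,1.273)--(0,1.273);
\draw (0,0)--(4.4,2.8);
\draw (2,0)--(0,1.273);
\draw[thick,densely dotted] (4.4,0)--(0,2.8);
\node[below left] at (0,0) {$P$};
\node[above left] at (2.1,1.273) {$Q$};
\node[right] at (4.4,2.8) {$S$};
\node[below] at (2,0) {$(x',y)$};
\node[below] at (4.4,0) {$(s,y)$};
\node[left] at (0,1.273) {$(x,y')$};
\node[left] at (0,2.8) {$(x,t)$};
\end{tikzpicture}
\end{center}
Since $x+y'=x'+y$ is apart from $x+y$, we have $y\ap y'$. So $P$ is outside the
vertical and the horizontal line through $Q$. Given $S=(s,t)$ on $\ovl{PQ}$,
apply Desargues' big axiom with centre $P$ to
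\[
(A,B,C)=\big((x',y),Q,(x,y')\big),\qquad (A',B',C')=\big((s,y),S,(x,t)\big).
\]
As $A,C$ lie on an oblique line, so do $A',C'$. This says that $S\equiv P$.
Hence $\ovl{PQ}\subseteq[P]$. Both sets meet each vertical line in exactly one
point, so they are equal, and the claim follows.

For any $P$ there is such a $Q$: one of $0,1$ serves as $x'$, and we solve for
$y'$. Then $[P]=\ovl{PQ}=[Q]$. If $S\in[P]$, its first coordinate is apart from
$x$ or from $x'$. The claim, applied to $S,P$ or to $S,Q$, gives
$[S]=\ovl{PQ}=[P]$.
\end{proof}

\begin{prop}\label{propgroup}
$(R,+)$ is an abelian group, and the diagonal $y=x$ is a line.
\end{prop}

\begin{proof}
From $(a,a)\equiv(0,0)\equiv(b,b)$ we get $a+b=b+a$. From
$(b+a,a)\equiv(b,0)\equiv(b+c,c)$ we get $(b+a)+c=(b+c)+a$, and associativity
follows. Inverses exist because the sum is bijective in each variable. The
diagonal is the class of $(0,0)$.
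\end{proof}

Put $U=\{u\in R\mid u\ap0\}$. Then $x\ap y$ iff $x-y\in U$, and so $U=-U$. Every
$x$ is apart from $0$ or from $1$, so $x\in U$ or $x-1\in U$. Hence \emph{$U$
generates the group $R$}.

\subsection{Translations}

\begin{lem}\label{lemtrans}
The parallels to a line are exactly its translates in the group $R^2$. The lines
through $O$ are subgroups.
\end{lem}

\begin{proof}
Translations of $R^2$ preserve apartness by \eqref{eqapart}. Let $\tau$ be the
translation by $(a,0)$. It maps each horizontal line to itself, and permutes the
vertical lines and the oblique lines. Given $A\ap C$, let $B$ be the point where
the vertical through $A$ meets the oblique through $C$. Desargues' small axiom,
applied to $A,B,C$ and their images, gives
$\ovl{AC}\parallel\ovl{\tau A\,\tau C}$. The same holds for translation by
$(0,a)$, by symmetry, and hence for every translation $\tau$.

Each point of $\ovl{AC}$ is apart from $A$ or from $C$, so $\tau$ maps
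$\ovl{AC}$ into the parallel $\ovl{\tau A\,\tau C}$. Using $\tau^{-1}$ we see
that it maps onto it. By (A1), every parallel arises in this way. Finally, if a
line $L$ contains $O$ and $A$, then $L-A$ is a parallel through $O$, so $L-A=L$.
\end{proof}

\subsection{Multiplication}
For $a\in R$, let $L_a$ be the line through $O$ and $(1,a)$. It crosses the
vertical lines, because $(1,a)\notin\ovl{OY}$. It is therefore the graph of a
map, which we write $x\mapsto ax$. This map is additive by Lemma \ref{lemtrans}.
We have $a1=a$ by definition, and $1x=x$ by Proposition \ref{propgroup}. For
$u\in U$ the line $L_u$ also crosses the horizontal lines. Then $x\mapsto ux$ is
a composite of parallel projections, so it is bijective and maps $U$ into $U$.

\begin{lem}\label{lemdist}
$(a+u)t=at+ut$ for all $a,u,t\in R$.
\end{lem}

\begin{proof}
Since $U=-U$ generates $R$, we may assume that $u\in U$. Put
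\[
A=(1,0),\quad B=(0,-u),\quad C=(1,a),\qquad A'=(t,0),\quad B'=(0,-ut),
\]
and consider the lines
\[
p=B+L_u,\quad q=B+L_{a+u},\qquad p'=B'+L_u,\quad q'=B'+L_{a+u}.
\]
Then $A\in p$, $C\in q$ and $A'\in p'$. Both $p$ and $q$ cross $\ovl{OY}$ at $B$,
and $B\ap O$, so $O$ is outside them. Hence $L_a$ crosses $q$ at $C$, and by
(A3) it crosses $q'$ at some point $C'$. The points $A,C$ lie on a vertical
line. By Desargues' big axiom with centre $O$, so do $A',C'$. Thus $C'=(t,at)$,
and $C'\in q'$ says that $at=-ut+(a+u)t$.
\end{proof}

\begin{prop}\label{propring}
$R$ is a local ring, and $U$ is its set of units.
\end{prop}

\begin{proof}
For $a,b,c\in U$, apply Pappus' axiom to the following points of the two axes:
\begin{align*}
A&=(c,0),&B&=(bc,0),&C&=(ac,0),\\
A'&=(0,-bc),&B'&=(0,-ac),&C'&=(0,-a(bc)).
\end{align*}
The lines $\ovl{AB'}$ and $\ovl{BC'}$ are parallel to $L_a$, and $\ovl{A'B}$ and
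$\ovl{B'C}$ are parallel to $L_1$. Hence
$\ovl{CC'}\parallel\ovl{AA'}\parallel L_b$, which means that
\[
a(bc)=b(ac).
\]
Both sides are additive in each variable, so this holds for all $a,b,c\in R$.
Taking $c=1$ gives commutativity, and then $a(bc)=a(cb)=c(ab)=(ab)c$. So $R$ is
a ring.

An element of $U$ is a unit because multiplication by it is bijective.
Conversely, let $ax=1$. The point $(x,1)$ of $L_a$ is outside $\ovl{OX}$, so
$L_a$ crosses $\ovl{OX}$ at $O$. As $(1,a)\ap O$, we get $(1,a)\notin\ovl{OX}$,
that is, $a\in U$. Finally, $0$ is not in $U$, and if $x+y\in U$ then $x\ap-y$,
so $x$ or $y$ is in $U$ by (I1).
\end{proof}

\subsection{Coordinates}
The \emph{standard frame} of $\mathbb A(R)$ is $((0,0),(1,0),(0,1))$. A ring
isomorphism $\sigma$ induces isomorphisms of planes $\mathbb A(\sigma)$ and
$\mathbb P(\sigma)$ by acting on coordinates.

\begin{thrm}\label{thrmaff}
\leavevmode
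\begin{itemize}
\item[(a)] From an affine plane $\ca A$ with a frame one constructs a local ring
$R$ and an isomorphism $\ca A\cong\mathbb A(R)$ taking the frame to the standard
one.
\item[(b)] For local rings $R$ and $S$, each isomorphism
$\mathbb A(R)\to\mathbb A(S)$ equals $g\circ\mathbb A(\sigma)$ for a unique
$g\in G(S)$ and a unique ring isomorphism $\sigma\colon R\to S$.
\end{itemize}
\end{thrm}

\begin{proof}
(a) We have identified the points of $\ca A$ with $R^2$. The two apartness
relations agree by \eqref{eqapart} and Proposition \ref{propring}. By Lemmas
\ref{lemiso} and \ref{lemtrans}, it remains to show that the lines through $O$
are exactly the sets $y=ax$ and $x=ay$.

Such a line crosses $\ovl{OY}$ or $\ovl{OX}$, so it contains a point $(1,a)$ or
$(a,1)$. The line through $O$ and $(1,a)$ is $y=ax$. Exchanging $X$ and $Y$
swaps the coordinates and leaves the addition unchanged. So the line through $O$
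and $(a,1)$ is $x=a*y$, for an operation $*$ which is additive in $a$ by Lemma
\ref{lemdist}. If $a$ is a unit, this line is $L_{a^{-1}}$, and $a*y=ay$. By
additivity, $a*y=ay$ for every $a$.

(b) A triple $(O,X,Y)$ of $\mathbb A(S)$ is a frame iff $X-O$, $Y-O$ is a basis.
Hence $G(S)$ acts simply transitively on frames. This determines $g$, and
reduces us to an isomorphism which preserves the standard frame. Such an
isomorphism commutes with the constructions of this section. Applied to a
coordinate plane with its standard frame, these constructions return the given
ring and the given coordinates. So the isomorphism is
$(x,y)\mapsto(\sigma x,\sigma y)$ for a unique ring isomorphism $\sigma$.
\end{proof}

\section{Gluing coordinates on a projective plane}\label{secglue}

We deduce the projective analogue of Theorem \ref{thrmaff} by comparing three
affine parts. A \emph{frame} of a projective plane is a quadruple
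$(E_0,E_1,E_2,I)$ of points, any three of which are non-collinear. Frames exist:
coordinatize an affine part, and take the points at infinity of the two axes
together with $(0,0)$ and $(1,1)$. The \emph{standard frame} of $\mathbb P(R)$
is $(e_0,e_1,e_2,e_0+e_1+e_2)$.

Fix a frame, and let $i,j,k$ always denote $0,1,2$ in some order. Let $\ca A_i$
be the affine part determined by $w_i=\ovl{E_jE_k}$. In $\ca A_i$ the lines
$w_j,w_k$ cross at $E_i$, and $I$ is outside both. Projecting $I$ onto each of
them, parallel to the other, gives an affine frame with origin $E_i$. Theorem
\ref{thrmaff} now gives coordinates in a local ring $R_i$. We write them as a
triple
\[
c_i(P)=(x_0,x_1,x_2)\in R_i^3,\qquad x_i=1,
\]
where $x_j$ is the coordinate along $\ovl{E_iE_j}$. Thus $c_i(E_i)=e_i$ and
$c_i(I)=(1,1,1)$. The lines $x_j=\text{const}$ are the lines of $\ca A_i$
through $E_k$, and $x_j=0$ is $w_j$. In particular, $P$ lies in $\ca A_j$ iff
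$x_j$ is a unit.

\begin{lem}\label{lemcharts}
There is a ring isomorphism $\phi=\phi_{ij}\colon R_i\to R_j$ such that:
\begin{itemize}
\item[(a)] $c_j(P)$ is a unit multiple of $\phi(c_i(P))$ for each point $P$ of
$\ca A_i\cap\ca A_j$;
\item[(b)] the line with equation $x_k=mx_j+bx_i$ in $\ca A_i$ has equation
$x_k=\phi(m)x_j+\phi(b)x_i$ in $\ca A_j$. These lines are exactly those with
$E_k$ outside them.
\end{itemize}
\end{lem}

\begin{proof}
Write $(x,y)$ for the coordinates $(x_j,x_k)$ on $\ca A_i$, and $(x',y')$ for
the coordinates $(x_i,x_k)$ on $\ca A_j$. In both charts, $E_k$ is the point at
infinity of the vertical lines. By Proposition \ref{proppart}, the lines $l$
with $E_k\notin l$ are, in either chart, those which cross the verticals. They
are therefore parametrized bijectively by each of the equations
\[
y=mx+b,\qquad y'=m'+b'x'.
\]
Two such lines have the same $m$ iff they meet $w_i$ in the same point, iff they
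have the same $m'$. The same is true of $b$, $w_j$ and $b'$. So $m'=\phi(m)$ and
$b'=\psi(b)$ for bijections $\phi,\psi\colon R_i\to R_j$. The lines
$\ovl{E_iE_j}$, $\ovl{E_iI}$, $\ovl{E_jI}$ are $y=0$, $y=x$, $y=1$ in the first
chart and $y'=0$, $y'=1$, $y'=x'$ in the second. Hence $\phi$ and $\psi$
preserve $0$ and $1$.

Let $P=(x,y)$ lie in both charts, and put $s=x^{-1}$. Then $P$ is on the line
with $(m,b)=(ys,0)$, so $y'=\phi(ys)$. In particular the point $(x,1)$, which is
on $\ovl{E_jI}$, has $x'=y'=\phi(s)$. It is on the same vertical as $P$, so the
coordinates of $P$ in the second chart are
\begin{equation}\label{eqchange}
(x',y')=(\phi(s),\phi(ys)).
\end{equation}
Taking $y=mx+b$, we obtain
\[
\phi(m+bs)=\phi(m)+\psi(b)\phi(s)
\qquad\text{for all $m,b$ and all units $s$.}
\]
Setting $m=0$ and $s=1$ gives $\psi=\phi$. Then $s=1$ shows that $\phi$ is
additive. Finally $m=0$ gives $\phi(bs)=\phi(b)\phi(s)$ for units $s$, and hence
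for all $s$. This proves (b), and \eqref{eqchange} gives (a).
\end{proof}

\begin{thrm}\label{thrmproj}
\leavevmode
\begin{itemize}
\item[(a)] From a projective plane $\ca P$ with a frame one constructs a local
ring $R$ and an isomorphism $\ca P\cong\mathbb P(R)$ taking the frame to the
standard one.
\item[(b)] For local rings $R$ and $S$, each isomorphism
$\mathbb P(R)\to\mathbb P(S)$ equals $g\circ\mathbb P(\sigma)$ for a unique
$g\in H(S)$ and a unique ring isomorphism $\sigma\colon R\to S$.
\end{itemize}
\end{thrm}

\begin{proof}
(a) Identify $R_0$ and $R_1$ with $R=R_2$ through $\phi_{20}$ and $\phi_{21}$.
If $P$ lies in all three charts, the triples $c_i(P)$ are now proportional. So
$\phi_{ij}(c_i(P))$ is proportional to $c_i(P)$, and hence equal to it, as both
have $i$th coordinate $1$. Every unit is a coordinate of such a triple $c_i(P)$.
Thus each $\phi_{ij}$ fixes the units, and is the identity.

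Every point is apart from some $E_k$, and then it lies in $\ca A_i$ or $\ca A_j$
by (I4). So the $c_i$ glue to a map $c$ from the points of $\ca P$ to those of
$\mathbb P(R)$. The inverse image of the standard chart ``$x_i$ is a unit'' is
$\ca A_i$, which is mapped isomorphically onto it. Hence $c$ is bijective.

Dually, every line $l$ has some $E_k$ outside it. All its points are then apart
from $E_k$, so they lie in $\ca A_i\cup\ca A_j$. Likewise, every point of a line
$x_k=mx_j+bx_i$ of $\mathbb P(R)$ has $x_i$ or $x_j$ a unit. By Lemma
\ref{lemcharts}(b), $c$ maps $l$ onto such a line, and every line of
$\mathbb P(R)$ is obtained in this way.

Suppose that $P\ap Q$, with $P$ in $\ca A_i$. By (I2) in $\mathbb P(R)$, either
$c(P)\ap c(Q)$ or $c(Q)$ is in the $i$th standard chart. In the latter case $P$
and $Q$ are both in $\ca A_i$, and again $c(P)\ap c(Q)$. The same argument
applies to $c^{-1}$. By Lemma \ref{lemiso}, $c$ is an isomorphism.

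(b) Three points of $\mathbb P(S)$ are non-collinear iff their determinant is a
unit. So a frame is represented by a basis $v_0,v_1,v_2$ and a vector
$\sum r_iv_i$ in which each $r_i$ is a unit. Up to a unit multiple, the matrix
with columns $r_iv_i$ is the only one taking the standard frame to this frame.
This determines $g$, and reduces us to an isomorphism which preserves the
standard frame. By Theorem \ref{thrmaff}(b), it acts on the $i$th standard chart
through a unique ring isomorphism $\sigma_i$. Evaluating at the points common to
all three charts shows that the $\sigma_i$ agree on units. So they are equal.
\end{proof}

\part{Classifying toposes}

\section{Planes from torsors}\label{sectors}

From now on toposes are Grothendieck toposes, and we treat the two theories
together. The pair $(\Pi,\Gamma)$ stands for $(\mathbb A,G)$ or $(\mathbb P,H)$,
and ``plane'' means affine or projective plane accordingly. Both $\Pi(R)$ and
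$\Gamma(R)$ are built from $R$ by finite limits and colimits, so they commute
with inverse image functors.

We use the descent theorem for toposes \cite[\S B1.5]{Elephant}: if $V\to1$ is
an epimorphism in $\ca E$, then pullback is an equivalence from $\ca E$ to the
category of objects of $\ca E/V$ with a descent datum. Such a datum is an
isomorphism between the two pullbacks to $V^2$ which satisfies the cocycle
condition over $V^3$. Operations and relations descend along with objects, and
coherent axioms can be checked after pullback to $V$. So the theorem applies to
planes, local rings and torsors.

\begin{defn}
A \emph{pair} $(R,Q)$ in a topos consists of a local ring $R$ and a right
$\Gamma(R)$-torsor $Q$. An isomorphism $(R,Q)\to(S,Q')$ consists of a ring
isomorphism $\sigma\colon R\to S$ and an isomorphism $Q\to Q'$ which is
equivariant along $\Gamma(\sigma)$. We put
\[
\Pi(R,Q)=Q\times^{\Gamma(R)}\Pi(R),
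\]
the quotient of $Q\times\Pi(R)$ by $(qg,x)\sim(q,gx)$, formed for each sort and
each relation.
\end{defn}

A section of $Q$ identifies $\Pi(R,Q)$ with $\Pi(R)$. Sections exist locally, so
$\Pi(R,Q)$ is a plane by Propositions \ref{propsound} and \ref{proppart}.

\begin{prop}\label{proptwist}
In any topos $\ca E$, the functor $(R,Q)\mapsto\Pi(R,Q)$ is an equivalence from
the groupoid of pairs to the groupoid of planes.
\end{prop}

\begin{proof}
The functor commutes with pullback to slices. By descent, full faithfulness can
be checked locally, so we may assume that both torsors are trivial. An
isomorphism $(R,\Gamma(R))\to(S,\Gamma(S))$ is given by a ring isomorphism
$\sigma$ and the image $g\in\Gamma(S)$ of the identity element. The functor
sends it to $g\circ\Pi(\sigma)$. Part (b) of Theorem \ref{thrmaff} or
\ref{thrmproj} says that this is a bijection onto the isomorphisms of planes.

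Now let $\ca P$ be a plane and let $\omega$ be its object of frames. Since
frames exist, $\omega\to1$ is an epimorphism. In $\ca E/\omega$ the plane
$\omega^*\ca P$ has a tautological frame. By part (a) of the same theorem, it is
isomorphic to the image of a pair $(R,\Gamma(R))$ in $\ca E/\omega$. Full
faithfulness over $\omega^2$ and $\omega^3$ lifts the descent datum of
$\omega^*\ca P$ to a descent datum on this pair. The pair and the isomorphism
therefore descend to $\ca E$.
\end{proof}

\section{The classifying toposes for affine and projective planes}\label{secclass}

It remains to recognize the topos whose points are pairs. Let $\ca Z$ be the
Zariski topos, which classifies local rings, and let $M$ be its generic local
ring. Write $\ca Z[\Gamma]$ for the topos of objects of $\ca Z$ with a left
action of $\Gamma(M)$.

We use Diaconescu's theorem for a group $K$ in a topos $\ca S$
\cite[B3.2.7]{Elephant}. For a geometric morphism $f\colon\ca E\to\ca S$, it
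gives an equivalence between geometric morphisms $\ca E\to\ca S[K]$ over $\ca S$
and right $f^*K$-torsors in $\ca E$. The morphism corresponding to a torsor $Q$
has inverse image $X\mapsto Q\times^{f^*K}f^*X$.

\begin{thrm}
The theories of affine and projective planes have classifying toposes
\[
\mathbf{Aff}\simeq\ca Z[G]\qquad\text{and}\qquad\mathbf{Proj}\simeq\ca Z[H].
\]
The generic planes are $\mathbb A(M)$ and $\mathbb P(M)$ with their natural
actions.
\end{thrm}

\begin{proof}
Let $\ca C$ be the classifying topos of the coherent theory in question. The
forgetful functor $\ca Z[\Gamma]\to\ca Z$ is a conservative inverse image
functor. So $\Pi(M)$ with its action is a plane in $\ca Z[\Gamma]$, and it is
classified by a geometric morphism $F\colon\ca Z[\Gamma]\to\ca C$.

For any topos $\ca E$, consider the following maps between isomorphism classes:
\[
\{\text{pairs in }\ca E\}\longrightarrow
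\{\ca E\to\ca Z[\Gamma]\}\xrightarrow{\ F\circ-\ }
\{\ca E\to\ca C\}\cong\{\text{planes in }\ca E\}.
\]
The first classifies $R$ by a morphism $\ca E\to\ca Z$ and lifts this morphism
using $Q$. It is well defined and surjective by Diaconescu's theorem. The
composite sends $(R,Q)$ to $\Pi(R,Q)$, so it is bijective by Proposition
\ref{proptwist}. Hence $F\circ-$ is bijective on isomorphism classes for every
$\ca E$.

Surjectivity for $\ca E=\ca C$ gives $F'$ with $FF'\cong1$. Then $FF'F\cong F$,
and injectivity for $\ca E=\ca Z[\Gamma]$ gives $F'F\cong1$. Thus $F$ is an
equivalence.
\end{proof}

\begin{rmk}
Since $F$ is an equivalence of toposes, the category of geometric morphisms
$\ca E\to\ca Z[\Gamma]$ is equivalent, naturally in $\ca E$, to the category of
planes in $\ca E$ with all their homomorphisms. Nothing was lost by considering
only isomorphisms in the proof.
\end{rmk}

\end{document}
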